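# A sharp integral test for positive harmonic functions in homogeneous domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azarin, Drasin and Poggi-Corradini proved that a plane domain invariant under one dilation carries, up to a constant factor, exactly one positive harmonic function of finite order that vanishes on the boundary. We find the exact growth condition for this uniqueness. The result holds in every dimension, for every expanding similarity, and for divergence-form equations with measurable coefficients. No boundary regularity is assumed. We also obtain asymptotic formulas at infinity and at the vertex, and we prove Matsaev's conjecture on the symmetry of the associated spectrum.

## 1. Known and new results

Let d ≥ 2 and S = TO, where T > 1 and O is an orthogonal matrix. Let L = div(A∇), where A is a bounded, measurable, real symmetric, uniformly elliptic matrix field on ℝ^d with A(Sx) = OA(x)O⁻¹.

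Except in §8, *harmonic* and *subharmonic* mean continuous weak solution and subsolution of Lu = 0. These notions are preserved by u ↦ u∘S. The basic case is L = Δ.

A *homogeneous domain* is a domain G ⊂ ℝ^d with SG = G and nonpolar complement. Fix x₀ ∈ G. Let 𝒫 be the cone of positive harmonic functions in G that are bounded on bounded sets and tend to 0 quasi-everywhere (q.e.) on ∂G. Put

M(r,v) = sup{v(x) : x ∈ G, |x| < r}.

Let ℱ ⊂ 𝒫 consist of the functions of finite order, meaning that M(r,v) = O(r^k) as r → ∞ for some k.

### Previous results

- The main theorem of Azarin, Drasin and Poggi-Corradini [ADP, Theorem 0.5] treats d = 2, L = Δ, O = I. It says that ℱ consists of the positive multiples of one function H, and that H(Tz) = T^ρH(z). They show by example that 𝒫 can be larger than ℱ. They also prove that 𝒫 = ℱ when the boundary Harnack principle holds [ADP, §5].
- Ancona [An] proved uniqueness without a growth condition for the Laplacian in an arbitrary cone of ℝ^d. A cone is invariant under all dilations. The example in [ADP] shows that invariance under one dilation does not suffice.

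For general homogeneous domains I know of no uniqueness theorem beyond finite order, even in the plane.

### New results

For v ∈ 𝒫 define

$$I(v)=\int_1^\infty\left(\frac{\log r}{\log(2+M(r,v))}\right)^{d-1}\frac{dr}{r}.$$

**Theorem 1.** Let G be any homogeneous domain.

(a) There is exactly one H ∈ ℱ with H(x₀) = 1. It satisfies H∘S = T^ρH for some ρ > 0.

(b) A function v ∈ 𝒫 is a multiple of H **if and only if I(v) = ∞**.

(c) If v ∈ 𝒫 is not a multiple of H, then the functions v∘S^j, j ∈ ℤ, are linearly independent.

**Theorem 2 (sharpness).** Fix any d, S and L as above. Let Φ: (0,∞) → (0,∞) be nondecreasing, with

$$\int_1^\infty (t/\Phi(t))^{d-1}\,dt<\infty. \tag{1}$$

Then there are a homogeneous domain G and a function v ∈ 𝒫, not a multiple of H, such that log M(r,v) ≤ Φ(log r) for all large r.

Thus the bound log M(r,v) ≤ Φ(log r) forces uniqueness in all homogeneous domains exactly when the integral in (1) diverges. In the plane, the hypothesis log M(r,v) = O(log r) of [ADP] can be relaxed to

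log M(r,v) = O((log r)² log log r).

It cannot be relaxed to O((log r)²(log log r)^{1+ε}) for any ε > 0. In ℝ^d the critical power of log r is d/(d−1).

**Theorem 3 (asymptotics).** Let G be any homogeneous domain.

(a) Let v be any positive harmonic function in G, with no boundary or growth condition. Then v(Sⁿx)/H(Sⁿx) → inf_G(v/H) as n → +∞, locally uniformly in x ∈ G.

(b) There are C, η > 0 with the following property. Let u be bounded and harmonic in G ∩ {|x| < 1}, and let u tend to 0 q.e. on ∂G ∩ {|x| < 1}. Then for some constant c(u),

|u(x) − c(u)H(x)| ≤ C|x|^{ρ+η} sup|u|  (x ∈ G, |x| < 1).

In particular, let ωₙ be the harmonic measure of G ∩ {|x| = Tⁿ} in G ∩ {|x| < Tⁿ}. There is c > 0 such that, for each fixed x,

ωₙ(x) = T^{−nρ}(cH(x) + O(T^{−nη})).

This sharpens the two-sided bound ωₙ ≍ T^{−nρ} of [ADP, Proposition 4.3]. Theorem 4, in §8, proves the conjecture of Matsaev left open in [ADP, §6].

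The main new step is Proposition 8: every v ∈ 𝒫∖ℱ dominates a nonzero, nonnegative subharmonic function whose positivity set has finite logarithmic volume.

Other ingredients have precedents. Lemma 5 is a growth lemma of the type due to Domar and Landis. Passing from finite area to an integral test is familiar from work of Gol'dberg and Camera on entire functions. The absorption arguments in §§3–4 adapt [ADP, (3.9), (3.10), (3.16)].

## 2. Preliminaries

We use Harnack's inequality, the compactness that follows from it, and three standard facts. See [HKM, Chapters 3, 6, 7, 9, 10] with p = 2. Polar sets for L are the classical ones.

**(M)** If u is subharmonic and bounded in a bounded open set V, and limsup u ≤ 0 q.e. on ∂V, then u ≤ 0.

**(D)** Let V be bounded and open, and let φ ∈ C(∂V). There is a harmonic function in V, with values between min φ and max φ, that tends to φ q.e. on ∂V. It tends to φ at every point where V satisfies an exterior cone condition.

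**(E)** Let B be a ball with centre x and let V be open. Let u ≥ 0 be bounded and subharmonic in V∩B, and tend to 0 q.e. on ∂V∩B. Extend u by zero and let ũ be the upper semicontinuous regularization. Then ũ is an upper semicontinuous subsolution in B. It obeys the strong maximum principle and Moser's bound

$$\tilde u(x)\le C\Big(|B|^{-1}\int_{V\cap B}u^2\Big)^{1/2}.$$

(For (E), note that (ũ−ε)⁺ is a bounded subsolution off a relatively closed polar set. Such sets are removable. Then let ε → 0.)

### Notation

Write

xₙ = Sⁿx₀, Bₙ = {|x| < Tⁿ}, Rₙ = B_{n+1}∖Bₙ, dμ = |x|^{−d}dx, ν = d−1.

The measure μ is S-invariant.

For an open set V, let 𝒮ₙ(V) be the class of bounded nonnegative subharmonic functions in V∩Bₙ that tend to 0 q.e. on ∂V∩Bₙ. Let 𝒮(V) be the class of functions on V that belong to every 𝒮ₙ(V). Put mₙ(u) = sup_{V∩Bₙ} u.

### Barriers

Let pₙ^V be the solution given by (D) in V∩B_{n+1} with boundary data (T^{−n}|x| − 1)⁺/(T−1). Then 0 ≤ pₙ^V ≤ 1 and pₙ^V ∈ 𝒮ₙ(V). Also pₙ^V tends to 1 at every boundary point on ∂B_{n+1}. By (M),

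$$u\le m_{n+1}(u)\,p_n^V\quad\text{in }V\cap B_{n+1},\qquad u\in\mathcal S_{n+1}(V). \tag{2}$$

Write pₙ = pₙ^G, so that pₙ = p₀∘S^{−n}. Since G is connected and unbounded, each component of G∩B_{n+1} has a boundary point on ∂B_{n+1}. Hence pₙ > 0.

### Harnack's inequality along orbits

For each compact K ⊂ G there are C_K ≥ 1 and an integer l such that, for every n and every positive harmonic v in G∩B_{n+l},

$$C_K^{-1}v(x_n)\le v\le C_Kv(x_n)\quad\text{on }S^nK. \tag{3}$$

Let τ be this constant for K = {x₁}.

### A growth lemma

**Lemma 5.** There is c₀ > 0 such that, if u ∈ 𝒮_{n+1}(V), θ > 0 and μ({u>0}∩Rₙ) ≤ θ, then

mₙ(u) ≤ exp(1 − c₀θ^{−1/ν}) m_{n+1}(u).

*Proof.* By scaling, take n = 0. Let N = ⌊c₀θ^{−1/ν}⌋. The claim is trivial if N = 0.

Otherwise divide R₀ into N concentric shells of width h = (T−1)/N. At least N/2 of them meet {u>0} in Lebesgue measure at most 2T^dθ/N. Let r < |x| < r+h be such a shell.

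Apply (E) in balls of radius h/2 centred on its middle sphere, and then apply (M). Writing M(r) for the supremum of u over V∩{|x|<r}, we get

M(r) ≤ C(θN^ν)^{1/2}M(r+h) ≤ Cc₀^{ν/2}M(r+h).

Choose c₀ so that Cc₀^{ν/2} ≤ e^{−2}. Then m₀(u) ≤ e^{−N}m₁(u). ∎

Compact subsets of G∩R₀ exhaust its measure. So Lemma 5 gives, for each ε > 0, a compact set K_ε ⊂ G∩R₀ such that, for all n and all open V ⊂ G,

$$u\in\mathcal S_{n+1}(V),\quad \{u>0\}\cap S^nK_\varepsilon=\emptyset\quad\Longrightarrow\quad m_n(u)\le\varepsilon\, m_{n+1}(u). \tag{4}$$

**Lemma 6 (comparison).** Let u ∈ 𝒮(G) satisfy mₙ(u) ≤ Caⁿ for n ≥ 0, where a ≥ 1. Put ε = (2a)^{−2}, and let h ≥ 0 be harmonic in G. Suppose that, for infinitely many N, we have u ≤ h on SⁿK_ε for at least N/2 indices n ∈ [0,N). Then u ≤ h in G.

*Proof.* Let z = (u−h)⁺ ∈ 𝒮(G), and fix k ≥ 0. For large N of the stated kind, (4) gives

m_k(z) ≤ ε^{N/2−k}m_N(z) ≤ Cε^{−k}2^{−N}.

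Hence m_k(z) = 0. ∎

## 3. Proof of Theorem 1(a) and (c)

**Existence.** Take ε = 1/(2τ) and K = K_ε. For all sufficiently negative n, (3) shows that (p₀ − C_K p₀(xₙ))⁺ vanishes on SⁿK. By (4),

mₙ(p₀) ≤ C_K p₀(xₙ) + εm_{n+1}(p₀).

So the ratios qₙ = mₙ(p₀)/p₀(xₙ) satisfy qₙ ≤ C_K + q_{n+1}/2. They therefore stay bounded as n → −∞:

$$m_n(p_0)\le C_*\,p_0(x_n)\quad\text{for all sufficiently negative }n. \tag{5}$$

Put v_N = p_N/p_N(x₀). For fixed k ≥ 0 and large N, (5) and (3) give

m_k(v_N) = m_{k−N}(p₀)/p₀(x_{−N}) ≤ C_*τ^k.

A subsequence converges locally uniformly to a positive harmonic function H in G with H(x₀) = 1. By (2), H ≤ C_*τ^{k+1}p_k in G∩B_{k+1} for every k ≥ 0. Hence H ∈ ℱ.

**Uniqueness.** We first show that any two functions u, v ∈ ℱ satisfy u ≤ Cv or v ≤ Cu for some C.

Choose a ≥ 1 with mₙ(u) + mₙ(v) = O(aⁿ), and let K be the compact set of Lemma 6. For each N, one of the inequalities u(xₙ) ≤ v(xₙ) and v(xₙ) ≤ u(xₙ) holds for at least N/2 indices n ∈ [0,N). One alternative, say the first, occurs for infinitely many N. By (3) and Lemma 6, u ≤ C_K²v.

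Now suppose that u, v ∈ ℱ are not proportional. Rescale v so that u−v takes both signs. Let h ≥ 0 be the greatest harmonic minorant of min(u,v). Then u−h and v−h belong to ℱ.

After interchanging u and v if necessary, u−h ≤ C(v−h) with C ≥ 1. Then h + (u−h)/C is a larger harmonic minorant of min(u,v), which is a contradiction.

**Homogeneity.** Since H∘S ∈ ℱ, we have H∘S = λH for some λ > 0. The sequence mₙ(H) = λⁿm₀(H) is nondecreasing, so λ ≥ 1.

If λ = 1, the extension H̃ from (E) attains its supremum at the origin, so it is a positive constant. This is impossible, because H̃ vanishes q.e. on the nonpolar set ℝ^d∖G. Thus λ = T^ρ with ρ > 0. We keep the notation λ below.

**Part (c).** A nontrivial linear relation among the v∘S^j expresses v∘S as a finite combination of the v∘S^j with j ≤ 0. Then m_{n+1}(v) ≤ Cmₙ(v) for all n. So v ∈ ℱ, and v is a multiple of H. ∎

## 4. Growth along an orbit

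**Lemma 7.** There is C such that every positive harmonic function v in G satisfies

λ^{−k}v(x_k) ≤ Cλ^{−j}v(x_j)  (k ≥ j).

*Proof.* Replacing v by v∘S^j, we may take j = 0. Let ε = 1/(2τ²) and K = K_ε. The function

z = (p_{k+1} − C_K v/v(x_k))⁺

belongs to 𝒮_{k+1}(G), is at most 1, and vanishes on S^kK. By (4) and (2), z ≤ εp_{k−1} in G∩B_k.

For k ≥ k₀, with k₀ independent of v, we have x₀ ∈ B_k and

p_{k−1}(x₀) = p_{k+1}(x₂) ≤ τ²p_{k+1}(x₀).

Hence z(x₀) ≤ p_{k+1}(x₀)/2, which gives

$$p_{k+1}(x_0)\le 2C_K\,v(x_0)/v(x_k). \tag{6}$$

On the other hand, (2) applied to H gives 1 ≤ λ^{k+2}m₀(H)p_{k+1}(x₀). Combining the two inequalities proves the lemma for k ≥ k₀. For 0 ≤ k < k₀, use (3). ∎

**Proof of Theorem 3(a).** Let c = inf(v/H) and v′ = v − cH. We may assume v′ > 0.

Suppose that inf_{n≥0} λ^{−n}v′(xₙ) > 0. Then (3) and Lemma 6 give H ≤ Cv′ in G, contradicting the definition of c. So this infimum is zero. Lemma 7 now gives λ^{−n}v′(xₙ) → 0, and (3) gives the locally uniform statement. ∎

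## 5. The integral test

**Proposition 8.** Let v ∈ 𝒫∖ℱ. There are an open set Ω ⊂ G and a function z ∈ 𝒮(Ω) such that z ≢ 0, z ≤ v and μ({z>0}) < ∞.

*Proof.* Take ε = 1/(4λ), and put

K̂ = ⋃_{j∈ℤ} S^jK_ε, Ω = G∖K̂.

The set Ω is open and S-invariant, and ∂Ω ⊂ ∂G ∪ K̂.

*Step 1: a nonzero harmonic function w ∈ 𝒮(Ω) with w ≤ v.*

By Lemma 7 and (3), v ≤ CH on S^jK_ε for all j ≥ 0. On the sets S^jK_ε with j < 0 we have v ≤ m₀(v). So for large C the function

u = (v − C(H+1))⁺

vanishes on K̂ and belongs to 𝒮(Ω). It is not identically zero, since v ∉ ℱ.

Exhaust Ω by increasing open sets V_i ⋐ Ω, each the interior of a finite union of closed dyadic cubes. Let w_i solve the Dirichlet problem in V_i with data u. By (M), u ≤ w_i ≤ w_{i+1} ≤ v in V_i. Hence w = lim w_i is harmonic in Ω, and u ≤ w ≤ v.

Next,

w_i ≤ m_{n+1}(v)pₙ^Ω in V_i∩B_{n+1}.

Indeed, this holds on ∂V_i∩B_{n+1} by (2) applied to u. It holds in the limit on ∂B_{n+1}, because pₙ^Ω → 1 there. So (M) applies. Letting i → ∞ shows that w ∈ 𝒮(Ω).

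*Step 2: summing over the group.*

Define in Ω

$$W=\sum_{j\in\mathbb Z}(2\lambda)^{-j}\,w\circ S^j .$$

For j ≥ 0, Lemma 7 and (3) give w∘S^j ≤ v∘S^j = O(λ^j), locally uniformly.

For j < 0, note that (4) applies to w at every scale. For x ∈ Ω∩B_k it gives

w(S^jx) ≤ m_{k+j}(w) ≤ (4λ)^j m_k(w).

So the j-th term of the series is O(2^{−|j|}), locally uniformly. Thus W is nonnegative and harmonic in Ω, and W∘S = 2λW. We do not need W to be bounded near ∂Ω.

*Step 3: each orbit meets the positivity set boundedly often.*

Choose δ > 0 so small that z = (w − δW)⁺ is not identically zero. Then z ∈ 𝒮(Ω) and z ≤ v. Put U = {z>0}.

If S^jx ∈ U, then

(2λ)^{−j}w(S^jx) > δW(x).

The left side is the j-th term of the nonnegative series whose sum is W(x). So for each x, this happens for at most 1/δ values of j. Therefore

$$\mu(U)=\int_{R_0}\#\{j:S^jx\in U\}\,d\mu(x)\le \mu(R_0)/\delta .\qquad ∎$$

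**Proof of Theorem 1(b).** If v is a multiple of H, then log M(r,v) = O(log r), so I(v) = ∞.

Otherwise v ∉ ℱ, and we take z from Proposition 8. For k ≥ 0 put

θ_k = μ({z>0}∩R_k) + 2^{−k}.

Then Σθ_k < ∞. In particular θ_k → 0, so Lemma 5 gives, for all large k,

log m_{k+1}(z) − log m_k(z) ≥ (c₀/2)θ_k^{−1/ν}.

It follows that m_k(z) ≥ 1 for large k.

Let Θ_i be the sum of θ_k over 2^i ≤ k < 2^{i+1}. For large i and r ≥ T^{2^{i+1}}, Jensen's inequality gives

$$\log M(r,v)\ \ge\ \frac{c_0}{2}\sum_{2^i\le k<2^{i+1}}\theta_k^{-1/\nu}\ \ge\ \frac{c_0}{2}\,2^i\,(2^{-i}\Theta_i)^{-1/\nu}.$$

On the range 2^{i+1} ≤ log r/log T < 2^{i+2} we therefore have

(log r/log M(r,v))^ν ≤ C2^{−i}Θ_i.

This range contributes at most C′Θ_i to I(v). Since ΣΘ_i < ∞, we get I(v) < ∞. ∎

## 6. Proof of Theorem 2

We attach to an invariant trunk a long thin tube whose S-translates are pairwise disjoint.

### Step 1: the widths

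Put γ = (log T)/2 and β_i = 2^{i+1}/Φ(γ2^i) for i ≥ 0. By (1) and the monotonicity of Φ, Σ2^iβ_i^ν < ∞. Choose positive κ_i → ∞ with Σ2^i(κ_iβ_i)^ν < ∞.

For 2^i ≤ n < 2^{i+1}, set αₙ = sup_{j≥i} κ_jβ_j. This sequence is nonincreasing, and n/αₙ ≤ Φ(γn)/κ_i. Moreover,

$$\sum_n\alpha_n^\nu\le\sum_i2^i\sum_{j\ge i}(\kappa_j\beta_j)^\nu\le2\sum_j2^j(\kappa_j\beta_j)^\nu<\infty .$$

Round each min(1,αₙ) up to a power of 2. For each k ≥ 0, add as few terms equal to 2^{−k} as are needed to make their number a multiple of 2·2^{k(ν−1)}. This adds at most 2·2^{−k} to the sum of the ν-th powers.

List all the terms in nonincreasing order as a₁, a₂, …. Then aₙ ≥ min(1,αₙ), so

$$a_n\le1,\qquad \sum a_n^\nu<\infty,\qquad n/a_n=o(\Phi(\gamma n)). \tag{7}$$

### Step 2: a chain of cubes in ℝ^ν

A slab (0,1)^{ν−1} × (s, s+2·2^{−k}) is tiled by two layers of cubes of side 2^{−k}. Start at the corner cube at (0,…,0,s). Traverse the lower layer in snake order, step up, and traverse the upper layer in the reverse order. Consecutive cubes share a face, and the path ends above its first cube.

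Stack such slabs upwards from height 1, with nonincreasing cube size and with the multiplicities from Step 1. The total height is Σaₙ^ν < ∞. We obtain disjoint open cubes Q₁, Q₂, … in a bounded set, where Qₙ has side aₙ.

Put Q₀ = (0,1)^{ν−1} × (−1,1). For every n ≥ 0, some relatively open face Fₙ of Q_{n+1} is contained in a face of Qₙ.

### Step 3: the domain

Let Jₙ = (3n/4, 3n/4+1). In ℝ×ℝ^ν, with coordinates (t,y), define the tube

$$X=\bigcup_{n\ge1}(J_n\times Q_n)\ \cup\ \bigcup_{n\ge0}\big((J_n\cap J_{n+1})\times F_n\big).$$

It consists of boxes joined by windows.

Let ι denote multiplication of the last coordinate by det O, in both ℝ^ν and ℝ^d. Put σ(t,y) = (t+1, ιy). Each cube Qₙ is used only during an open t-interval of length 1, so the tubes σ^jX are pairwise disjoint. The set

G′ = (ℝ×Q₀) ∪ ⋃_{j∈ℤ} σ^jX

is open and σ-invariant. Each box has its entrance window at its initial end. Hence G′ and all the sets G′∩{t<s} are connected.

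Choose a smooth path O_t, 0 ≤ t ≤ 1, in SO(d) from I to Oι. Extend it to ℝ by O_{t+1} = OO_tι. Define

$$\Psi(t,y)=T^t\,O_t\,\frac{(1,y)}{\sqrt{1+|y|^2}} .$$

This map is injective, |Ψ(t,y)| = T^t, and Ψ∘σ = S∘Ψ. For y in a fixed bounded set and |t−s| ≤ 2, the map T^{−s}Ψ is bi-Lipschitz, uniformly in s. So on these sets, harmonic functions pull back to solutions of symmetric divergence-form equations with a uniform ellipticity ratio.

Put G = Ψ(G′). Its complement has interior points, so G is a homogeneous domain.

For n ≥ 1 let tₙ = 3n/4 + 1/2 and Σₙ = {tₙ}×Qₙ. Let ξₙ be the Ψ-image of the centre of Σₙ. The section Σₙ separates from the rest of G′ an open tail Eₙ ⊂ X, and Eₙ ⊂ {t>tₙ}.

### Step 4: the function

Let V_N = G∩{|x|<T^{t_N}}, a bounded domain with ξ_N ∈ ∂V_N. Solve the Dirichlet problem in V_N with continuous nonnegative data that are supported in Ψ(J_N×Q_N) and equal to 1 at ξ_N. The solution is positive. For N ≥ 2, normalize it to a function v_N with v_N(ξ₁) = 1.

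Fix n < N. The constants below do not depend on n or N.

For 1 ≤ k < n, join the centres of Σ_k and Σ_{k+1} by the following path.

1. Move inside Q_k to the centre of the mirror image of Q_{k+1} in F_k.
2. Move in t to the midpoint of J_k∩J_{k+1}.
3. Cross the window to the centre of Q_{k+1}.
4. Move in t to t_{k+1}.

This path has bounded length. It stays at distance at least a_{k+1}/8 from the boundary of G′∩{t<t_N}. Harnack's inequality along these paths gives

$$v_N(\xi_n)\le\exp\Big(C\sum_{k\le n}a_k^{-1}\Big)\le\exp(Cn/a_n).$$

The box Zₙ = {|t−tₙ|<aₙ/4}×Qₙ has a fixed shape, and its lateral sides contain no window. The bounded solution v_N∘Ψ tends to 0 q.e. on these sides. By (D) and (M) in the box, it tends to 0 at every point of {|t−tₙ|<aₙ/4}×∂Qₙ.

We now use the Carleson estimate [CFMS, Theorem 1.1]. It concerns a positive solution in a Lipschitz domain that vanishes continuously on the part of the boundary in B(ζ,2r), where ζ is a boundary point. Such a solution is bounded in B(ζ,r) by a constant times its value at an interior point whose distances to ζ and to the boundary are comparable to r.

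Applied in Zₙ along ∂Σₙ, together with Harnack's inequality, this gives v_N ≤ Cv_N(ξₙ) on Ψ(Σₙ). The boundary data of v_N vanish outside Ψ(Eₙ). So (M) gives

$$v_N\le C\exp(Cn/a_n)\quad\text{on }V_N\setminus\Psi(E_n). \tag{8}$$

A subsequence of (v_N) converges locally uniformly to a positive harmonic function v in G. It satisfies (8) on G∖Ψ(Eₙ) for every n. By (8), m_{k+1}(v_N) is bounded as N → ∞ for each fixed k. So (2) bounds v by a multiple of p_k in G∩B_{k+1}. Hence v ∈ 𝒫.

By (8) with n = 1, v is bounded on the S-invariant trunk Ψ(ℝ×Q₀). Since H∘S = λH with λ > 1, v is not a multiple of H.

Finally, let T^{t_{n−1}} ≤ r ≤ T^{tₙ}. Then log r ≥ γn. For large n, (7) and (8) give

log M(r,v) ≤ Cn/aₙ ≤ Φ(γn) ≤ Φ(log r). ∎

## 7. Proof of Theorem 3(b)

Let ℰ be the Banach space, with the supremum norm, of bounded complex harmonic functions in G∩B₀ that tend to 0 q.e. on ∂G∩B₀. If u ∈ ℰ, then |u| ∈ 𝒮₀(G). Define 𝒯u = λu∘S⁻¹. This operator acts on ℰ and fixes H.

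*𝒯 is compact.* A bounded sequence in ℰ has a subsequence (u_i) converging locally uniformly, and hence in L²(G∩B₀). By (E) applied to |u_i−u_j|, it converges uniformly on G∩B_{−1}.

*The powers of 𝒯 are bounded.* By (2), |u| ≤ ‖u‖p_{−1}. Use (5), and then (6) with v = H. For large n this gives

‖𝒯ⁿu‖ ≤ λⁿm_{1−n}(p₀)‖u‖ ≤ C_*λⁿp_{n−1}(x₀)‖u‖ ≤ C‖u‖.

*The only eigenvalue of modulus 1 is 1, with eigenspace ℂH.* Suppose 𝒯u = ζu with |ζ| = 1. The relation u∘S = λζ⁻¹u extends u to G. Then |u| ∈ 𝒮(G) and |u|∘S = λ|u|.

Lemma 6 gives |u| ≤ CH. So 2CH + Re u and 2CH + Im u lie in ℱ. By Theorem 1(a), u ∈ ℂH.

Boundedness of the powers excludes spectrum outside the closed unit disc, and it excludes a Jordan block at 1. By the Riesz–Schauder theory there are η > 0 and a bounded linear functional c such that

‖𝒯ⁿu − c(u)H‖ ≤ CT^{−nη}‖u‖  (n ≥ 0).

Given x, choose n with T^{−n−1} ≤ |x| < T^{−n} and evaluate at Sⁿx. This gives the stated estimate.

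For harmonic measure, ω₀ ∈ ℰ and ωₙ = ω₀∘S^{−n}. By (M), H ≤ m₀(H)ω₀ in G∩B₀. Hence c(ω₀) > 0. ∎

## 8. Matsaev's conjecture

Let D be a domain in the torus ℂ/(Pℤ+2πiℤ) whose boundary has positive capacity. For ρ ∈ ℂ put L_ρ = Δ + 2ρ∂ₓ + ρ².

Let N_ρ be the space of bounded solutions of L_ρq = 0 in D that tend to 0 q.e. on ∂D. As in [ADP, §0.14], Spec D = {ρ : N_ρ ≠ {0}}.

Matsaev conjectured that Spec D = Spec(−D). In [ADP, Proposition 6.7] it is proved that the least positive points of these two sets agree.

**Theorem 4.** For every ρ ∈ ℂ, dim N_ρ = dim N_{−ρ} < ∞. Consequently Spec D = Spec(−D).

*Proof.* On the complex space H₀¹(D) consider the bilinear form

$$b_\rho(q,\varphi)=\int_D\big(\nabla q\cdot\nabla\varphi-2\rho\,q_x\varphi-\rho^2q\varphi\big).$$

Let Λ_ρ be the associated operator from H₀¹(D) to its dual. By Rellich's theorem it is a compact perturbation of the isomorphism −Δ+1. So it is Fredholm of index 0.

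Integration by parts gives b_ρ(q,φ) = b_{−ρ}(φ,q). Thus Λ_{−ρ} is the transpose of Λ_ρ, and their kernels have the same finite dimension. It remains to show that ker Λ_ρ = N_ρ. Let B be a coordinate disc and χ ∈ C_c^∞(B).

*Suppose q ∈ N_ρ.* Then e^{ρx}q is classically harmonic in D∩B. By (E), the positive and negative parts of its real and imaginary parts extend to bounded subharmonic functions in B that vanish q.e. off D. Bounded subharmonic functions are quasicontinuous and lie in H¹_loc.

A quasicontinuous H¹ function that vanishes q.e. outside an open set belongs to H₀¹ of that set [HKM, Chapter 4]. Hence χq ∈ H₀¹(D∩B). A partition of unity gives q ∈ H₀¹(D), so q ∈ ker Λ_ρ.

*Suppose q ∈ ker Λ_ρ.* Then q is a smooth solution in D. The function f = χq lies in H₀¹(D∩B), and g = Δf lies in L²(D∩B).

Extend g by zero and let F be its logarithmic potential, normalized so that ΔF = g. Then F ∈ H²_loc(ℝ²), so F is continuous. The function F−f is harmonic in D∩B, with Sobolev boundary data F.

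For continuous Sobolev data, the variational solution equals the solution in (D) [HKM, Chapter 9]. So f is bounded and tends to 0 q.e. on ∂(D∩B). A finite partition of unity gives q ∈ N_ρ.

Finally, the substitution z ↦ −z shows that Spec(−D) = −Spec D, which we have just shown equals Spec D. ∎
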